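\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[$R$-diagonal elements maximize free entropy]{A short proof that
  $R$-diagonal elements maximize the microstates free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\sa}{{\operatorname{sa}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{document}

\begin{abstract}
  Among the non-commutative random variables $y$ for which $y^*y$ has
  a prescribed distribution, the $R$-diagonal ones maximize the
  microstates free entropy, and they are the only maximizers when the
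  maximum is finite.  This theorem and its version for $d\times d$
  matrices are due to Nica, Shlyakhtenko and Speicher.  We derive both
  from the formula for the free entropy of one self-adjoint variable
  and the invariance of Haar measure.  A single estimate, obtained by
  integrating by parts on the unitary group, shows both that the
  maximum is attained and that the maximizer is unique.
\end{abstract}
\maketitle

\section{Introduction.}

Throughout, $(M,\tau)$ is a von Neumann algebra with a faithful normal
tracial state.  An element $z\in M$ is $R$-diagonal if it has the
$*$-distribution of $u|z|$, where $|z|=(z^*z)^{1/2}$ and $u$ is a Haar
unitary (that is, $\tau(u^l)=0$ for $l\neq0$) which is $*$-free from
$|z|$.  These elements were introduced by Nica and Speicher \cite{NS};
for the equivalent definitions see \cite[Lecture~15]{NSbook}.

Nica, Shlyakhtenko and Speicher \cite{NSS} characterized $R$-diagonal
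elements by a maximum property of Voiculescu's microstates free
entropy \cite{V2,V98}.  Hiai and Petz \cite{HP} studied the same kind
of problem independently, and the non-microstates counterpart is in
\cite{NSSfisher}.  We give a short proof of the two theorems of
\cite{NSS}.  As in that paper, $\chi^\sa$ denotes the free entropy of
self-adjoint variables, $\chi$ that of arbitrary variables, and
$\chi^\omega$ the variant of $\chi$ defined by a free ultrafilter
$\omega$ on $\mathbb N$; see \S\ref{sect:defs}.

\begin{introthm}\label{intro:one}
  Let $y\in M$ and $b=|y|$.  Take a Haar unitary $u$ that is $*$-free
  from $b$, and a self-adjoint $x$ with symmetric distribution such
  that $x^2$ is distributed as $b^2$.  Then
  \begin{enumerate}
  \item $\chi(y)\leq\chi(ub)$;
  \item $\chi(ub)=\chi^\sa(b^2/2)+\frac34+\frac12\log2\pi
    =2\chi^\sa(2^{-1/2}x)$;
  \item if $\chi(y)=\chi(ub)>-\infty$, then the polar part of $y$ is a
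    Haar unitary $*$-free from $b$, so $y$ is $R$-diagonal.
  \end{enumerate}
  All three statements remain true with $\chi$ replaced by
  $\chi^\omega$.
\end{introthm}

In the second theorem, $d\omega$ is the image of $\omega$ under the
map $k\mapsto dk$.

\begin{introthm}\label{intro:two}
  Let $Z=\sum_{i,j=1}^d X_{ij}\otimes e_{ij}\in M\otimes M_d$, where
  the $e_{ij}$ are the matrix units and $M\otimes M_d$ carries the
  normalized trace.  Take a self-adjoint $X$ with symmetric
  distribution such that $X^2$ is distributed as $Z^*Z$.  Then
  \begin{enumerate}
  \item for every free ultrafilter $\omega$,
    \begin{align*}
      \chi^\omega(\{X_{ij}\})&\leq d^2\chi^{d\omega}(Z)-d^2\log d\\
      &\leq 2d^2\chi^\sa(2^{-1/2}X)-d^2\log d;
    \end{align*}
  \item if $Z$ is $R$-diagonal and $*$-free from $1\otimes M_d$, the
    three quantities in {\rm(a)} are equal;
  \item if they are equal and finite, then $Z$ is $R$-diagonal and
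    $*$-free from $1\otimes M_d$.
  \end{enumerate}
\end{introthm}

The arXiv version of \cite{NSS} has $+d^2\log d$ here.  That sign has
to be corrected for (b) to hold; see Remark~\ref{rmq:sign}.

In \cite{NSS}, the lower bound for $\chi(ub)$ comes from the
strengthened asymptotic freeness theorem of \cite{V98}.  Uniqueness
needs a separate argument: a change of variables formula and an
approximation by diffeomorphisms reduce it to the circular case, where
the maximum entropy theorem of \cite{V4} applies.  The matrix theorem
uses in addition the relative free entropy of \cite{Sh}.  The approach
of \cite{HP} goes through a free entropy for unitaries.

We use none of these tools.  From \cite{NSS} and \cite{HP} we keep the
idea of integrating over the unitary part of a microstate.  Let $S$ be
the set of $k\times k$ matrices $Y$ for which $Y^*Y$ is a microstate
for $b^2$.  It contains the microstates for $y$, which gives the upper
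bound.  We show that all but a fraction $e^{-ck^2}$ of $S$ consists of
microstates for $ub$.  Hence $ub$ attains the bound, and any other
$*$-distribution misses it by a positive amount.

Estimates of this kind are known.  They are usually obtained by
combining asymptotic freeness with concentration of measure on the
unitary group (see \cite{V98}, \cite[\S4.4, \S5.4]{AGZ},
\cite[\S2.2]{JKE}).  In the same spirit, Hiai, Miyamoto and Ueda
\cite{HMU} deduce freeness from maximal orbital entropy by means of
asymptotic freeness and a transportation inequality.  The elementary
argument of \cite{HLS} gives a tail of order $k^{-2}$, which is too
weak for uniqueness.  Lemma~\ref{lemma:words} below replaces both
asymptotic freeness and concentration by one short induction.  Its
ingredients are familiar.  The integration by parts is the one behind
the Schwinger--Dyson equations \cite{CGM,AGZ}, and testing such an
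identity against a high power of the unknown is a device of Stein's
method \cite{Ch} and of recursive moment estimates \cite{BES}.  The
only result on free entropy that we quote is the one-variable formula
\eqref{eqn:onevar}, which \cite{NSS} also uses.

\section{Maximality for a single element.}

Fix a positive $b\in M$, let $u$ and $x$ be as in
Theorem~\ref{intro:one}, and put
\[
  \kappa=\tfrac34+\tfrac12\log2\pi,\qquad h=\chi^\sa(b^2/2)+\kappa .
\]
We prove Theorem~\ref{intro:one} in the following form.

\begin{theorem}\label{thrm:single}
  Let $y\in M$ with $|y|=b$.  For $\chi$, and likewise for
  $\chi^\omega$,
  \begin{enumerate}
  \item $\chi(y)\leq h$;
  \item $\chi(ub)=h=2\chi^\sa(2^{-1/2}x)$;
  \item if $\chi(y)=h>-\infty$ and $y=vb$ is the polar decomposition,
    then $v$ is a Haar unitary $*$-free from $b$.
  \end{enumerate}
\end{theorem}

\begin{notation}
  For $k\geq1$:
  \begin{itemize}
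  \item $M_k\supset M_k^\sa\supset M_k^+$ are the complex,
    self-adjoint and positive $k\times k$ matrices,
    $\tr=\frac1k\Tr$, and $\|\cdot\|$ is the operator norm.
  \item $\lambda_k$ and $\lambda_k^\sa$ are the Lebesgue measures on
    $M_k$ and $M_k^\sa$ for the inner product
    $\operatorname{Re}\Tr(A_1A_2^*)$.
  \item $U$ and $V$ are independent Haar distributed $k\times k$
    unitary matrices.  The symbols $\PP$, $\EE$ and
    $\|F\|_p=(\EE|F|^p)^{1/p}$ refer to their joint law.  The matrix
    $V$ is needed only for Section~\ref{sect:matrix}.
  \end{itemize}
\end{notation}

\subsection{Microstates and free entropy.}\label{sect:defs}
Let $\Gamma_R(y_1,\dots,y_n;m,k,\epsilon)$ be the set of
$(Y_1,\dots,Y_n)\in M_k^n$ such that $\|Y_i\|\leq R$ and
\[
  |\tr w(Y_1,\dots,Y_n)-\tau(w(y_1,\dots,y_n))|<\epsilon
\]
for every word $w$ of length at most $m$ in the variables and their
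adjoints.  Then $\chi(y_1,\dots,y_n)$ is
\[
  \sup_R\,\inf_{m,\epsilon}\,\limsup_{k\to\infty}\Big[\frac1{k^2}\log
  \lambda_k^{\otimes n}\big(\Gamma_R(y_1,\dots,y_n;m,k,\epsilon)\big)
  +n\log k\Big].
\]
The sets increase with $R$, so only large $R$ matter.  For
$\chi^\omega$ one takes $\lim_{k\to\omega}$ instead of $\limsup$.  For
$\chi^\sa$ one uses $M_k^\sa$, $\lambda_k^\sa$ and $\frac n2\log k$.

Let $a=a^*$ have distribution $\mu$, supported in a compact interval
$I$ of positive length.  Let $\Delta_I(a;m,k,\epsilon)$ be the set of
$Q\in M_k^\sa$ with spectrum in $I$ and
$|\tr Q^l-\tau(a^l)|<\epsilon$ for $l\leq m$.  The one-variable
formula states that
\begin{multline}\label{eqn:onevar}
  \inf_{m,\epsilon}\limsup_{k\to\infty}\Big[\frac1{k^2}\log
  \lambda_k^\sa\big(\Delta_I(a;m,k,\epsilon)\big)+\frac12\log k\Big]\\
  =\chi^\sa(a)=\iint\log|s-t|\,d\mu(s)\,d\mu(t)+\kappa,
\end{multline}
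and that $\limsup$ may be replaced by $\liminf$.  See
\cite[Proposition~4.5]{V2} and \cite[Theorem~5.6.2]{HPbook} for
$I=[-R,R]$; a translation gives any $I$.

We compare all microstate sets with
\[
  S_R(m,k,\epsilon)=\big\{Y\in M_k:\
  Y^*Y/2\in\Delta_{[0,R^2/2]}(b^2/2;m,k,\epsilon)\big\}.
\]
Its volume is found by the classical computation of the complex
Wishart density \cite{Go}, which we include.

\begin{lemma}\label{lemma:volume}
  For $R>\|b\|$,
  \[
    \inf_{m,\epsilon}\limsup_{k\to\infty}\Big[\frac1{k^2}\log
    \lambda_k\big(S_R(m,k,\epsilon)\big)+\log k\Big]=h,
  \]
  and $\limsup$ may be replaced by $\liminf$.
\end{lemma}

\begin{proof}
  Put $I_k=\int_{M_k^+}e^{-\Tr Q}\,d\lambda_k^\sa(Q)$.  For positive
  definite $A$,
  \begin{align*}
    \int_{M_k}e^{-\Tr(AY^*Y/2)}\,d\lambda_k(Y)
    &=(2\pi)^{k^2}(\det A)^{-k},\\
    \int_{M_k^+}e^{-\Tr(AQ)}\,d\lambda_k^\sa(Q)&=I_k\,(\det A)^{-k}.
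  \end{align*}
  Indeed, we may take $A$ diagonal.  The first integral is then a
  product of Gaussian integrals, and for the second we note that
  $Q\mapsto A^{1/2}QA^{1/2}$ has determinant $(\det A)^k$.  By
  uniqueness of Laplace transforms, the map $Y\mapsto Y^*Y/2$ carries
  $\lambda_k$ to $C_k\lambda_k^\sa|_{M_k^+}$, where
  $C_k=(2\pi)^{k^2}/I_k$.

  To compute $I_k$, write a positive definite matrix as
  \[
    Q=\begin{pmatrix}t&\eta^*\\ \eta&Q'+\eta\eta^*/t\end{pmatrix},
    \qquad t>0,\quad \eta\in\mathbb C^{k-1},\quad Q'>0 .
  \]
  Then $d\lambda_k^\sa(Q)=2^{k-1}dt\,d\eta\,d\lambda_{k-1}^\sa(Q')$,
  so that, with $I_0=1$,
  \[
    I_k=I_{k-1}\int_0^\infty e^{-t}(2\pi t)^{k-1}dt
    =(2\pi)^{k-1}(k-1)!\,I_{k-1}.
  \]
  Thus $C_k=(2\pi)^{k(k+1)/2}/\prod_{j<k}j!$.  Stirling's formula
  gives $\sum_{j<k}\log j!=\frac12k^2\log k-\frac34k^2+o(k^2)$, whence
  $k^{-2}\log C_k+\frac12\log k\to\kappa$.  Now apply
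  \eqref{eqn:onevar} to $a=b^2/2$.
\end{proof}

The next lemma is the main step.  Put $c_0=1$ and $c_n=n(c_{n-1}+2)$.

\begin{lemma}\label{lemma:words}
  Let $n\geq1$ and $W=g_1A_1g_2A_2\cdots g_nA_n$, where each $g_j$ is
  one of the letters $U,U^*,V,V^*$ and the $A_j\in M_k$ are fixed
  contractions.  Let $\delta\geq1/k$, and suppose that
  $|\tr A_j|\leq\delta$ whenever $j<n$ and $g_{j+1}=g_j^*$.  Then
  \[
    \PP\big(|\tr W|>3c_n\delta\big)\leq e^{-\delta^2k^2}.
  \]
\end{lemma}

\begin{proof}
  Choose an even integer $p$ with
  $\delta^2k^2\leq p\leq4\delta^2k^2$, and put $F=\tr W$.  By Markov's
  inequality it suffices to show that $\|F\|_p\leq c_n\delta$.  We use
  induction on $n$.  By symmetry we may assume that $g_1=U$.

  For $\xi=-\xi^*$ let $\partial_\xi$ be the derivative at $t=0$ along
  $U\mapsto e^{t\xi}U$, and extend $\xi\mapsto\partial_\xi$ complex
  linearly to $M_k$.  Then $\partial_\xi$ is a derivation with
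  $\partial_\xi U=\xi U$ and $\partial_\xi U^*=-U^*\xi$.  Invariance of
  Haar measure gives $\EE\,\partial_\xi f=0$ for every smooth $f$.
  For each $j$ with $g_j\in\{U,U^*\}$, write $W=W_j'W_j''$, cutting
  just before $g_j$ if $g_j=U$ and just after it if $g_j=U^*$.
  Summing over these $j$, we have
  \[
    \partial_\xi W=\sum_j\pm W_j'\,\xi\,W_j'',\qquad
    \sum_{\alpha,\beta=1}^k(\partial_{e_{\alpha\beta}}W)_{\alpha\beta}
    =k^2\sum_j\pm\tr W_j'\,\tr W_j''.
  \]
  The term $j=1$ of the last sum is $F$.  Put $G=\bar F|F|^{p-2}$.
  The identity
  $\sum_{\alpha,\beta}\EE\,\partial_{e_{\alpha\beta}}
  (W_{\alpha\beta}G)=0$ becomes
  \begin{equation}\label{eqn:parts}
    \EE|F|^p=\sum_{j>1}\mp\,\EE\big[G\,\tr W_j'\,\tr W_j''\big]
    -\frac1{k^2}\,\EE\big[(\partial_\xi G)|_{\xi=W}\big].
  \end{equation}

  For $j>1$ we have $\|\tr W_j'\|_p\leq c_{n-1}\delta$.  If $g_j=U$,
  this is the induction hypothesis for
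  $W_j'=g_1A_1\cdots g_{j-1}A_{j-1}$.  If $g_j=U^*$, the first and
  last letters of $W_j'$ cancel under the trace.  For $j=2$ this
  leaves $\tr A_1$, of modulus at most $\delta$ by assumption.  For
  $j>2$ it leaves the trace of $g_2A_2\cdots g_{j-1}(A_{j-1}A_1)$, and
  the induction hypothesis applies because the last coefficient of a
  word may be any contraction.

  Next, $|\partial_\xi F|\leq n\|\xi\|$, and the same holds for
  $\bar F=\tr W^*$.  Since $G$ is a product of $p-1$ factors $F$ or
  $\bar F$, we get $|\partial_\xi G|\leq np|F|^{p-2}\|\xi\|$.  As $W$
  and $W_j''$ are contractions, \eqref{eqn:parts} and H\"older's
  inequality give
  \[
    \|F\|_p^p\leq(n-1)c_{n-1}\delta\,\|F\|_p^{p-1}
    +4n\delta^2\,\|F\|_p^{p-2}.
  \]
  Hence $\|F\|_p\leq(n-1)c_{n-1}\delta+2\sqrt n\,\delta\leq c_n\delta$.
  For $n=1$ the sum in \eqref{eqn:parts} is empty, so the same
  argument starts the induction.
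\end{proof}

\begin{lemma}\label{lemma:typical}
  Given $m$ and $\epsilon$, there is $c>0$ with the following
  property.  For every $R>\|b\|$ there are $m'\geq m$ and
  $0<\epsilon'\leq\epsilon$ such that, for all large $k$ and all
  $Y\in S_R(m',k,\epsilon')$,
  \[
    \PP\big(UY\notin\Gamma_R(ub;m,k,\epsilon)\big)\leq e^{-ck^2}.
  \]
\end{lemma}

\begin{proof}
  Let $s$ and $t$ be non-commuting indeterminates with $s^*=s^{-1}$
  and $t^*=t$.  The $*$-algebra they generate is spanned by $1$ and
  the \emph{alternating products}, whose factors come alternately from
  \[
    \{s^l:l\neq0\}\qquad\text{and}\qquad\{t^l-\tau(b^l):l\geq1\}.
  \]
  Expand $w(st)$ in this way for each word $w$ of length at most $m$.
  Finitely many products occur, and they involve $t^l$ only for
  $l\leq m$.  At $(s,t)=(u,b)$ they have trace zero, by freeness.  So
  the constant term of the expansion is $\tau(w(ub))$.

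  Let $\delta\geq1/k$, and let $P\in M_k^+$ satisfy
  \begin{equation}\label{eqn:P}
    \|P\|\leq\|b\|,\qquad
    |\tr P^l-\tau(b^l)|\leq\delta\quad(l\leq m).
  \end{equation}
  Evaluate one of our products at $(s,t)=(U,P)$.  If $s$ does not
  occur, it is a single factor, whose trace has modulus at most
  $\delta$.  Otherwise, move the first factor to the end if it is not
  a power of $U$, and divide each factor $P^l-\tau(b^l)$ by
  $(1+\|b\|)^m$.  The result is a word as in Lemma~\ref{lemma:words},
  with $A_j=1$ inside the powers of $U$.  A union bound gives a
  constant $C$, depending only on $m$ and $b$, such that
  \begin{equation}\label{eqn:union}
    \PP\Big(\max_w|\tr w(UP)-\tau(w(ub))|>C\delta\Big)
    \leq Ce^{-\delta^2k^2}.
  \end{equation}
  Fix $\delta=\epsilon/(2C)$ and $c=\delta^2/2$.  Neither depends on
  $R$.

  Now let $Y\in S_R(m',k,\epsilon')$, and define $P=\min(|Y|,\|b\|)$
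  by functional calculus.  For every continuous $\varphi$ on $[0,R]$,
  the Weierstrass theorem shows that
  $\tr\varphi(|Y|)\to\tau(\varphi(b))$ as $m'\to\infty$ and
  $\epsilon'\to0$, uniformly in $k$ and $Y$.  So we can choose
  $m',\epsilon'$ such that \eqref{eqn:P} holds and
  \[
    m(1+R)^m\tr(|Y|-P)<\epsilon/2 .
  \]
  Replacing one letter at a time, we see that the left side bounds
  $|\tr w(U|Y|)-\tr w(UP)|$.  Finally, $UY$ has the same law as
  $U|Y|$, since $Y$ is a unitary times $|Y|$.  The lemma now follows
  from \eqref{eqn:union}.
\end{proof}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)} of
  Theorem~\ref{thrm:single}]
  All volume estimates below hold for every large $k$, so they apply
  to $\chi$ and $\chi^\omega$ alike.  Let $R>\|b\|$.  Part (a) follows
  from Lemma~\ref{lemma:volume} and the inclusion
  \begin{equation}\label{eqn:incl}
    \Gamma_R(y;2m,k,\epsilon)\subset S_R(m,k,\epsilon).
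  \end{equation}

  Given $m,\epsilon$, take $m',\epsilon'$ from
  Lemma~\ref{lemma:typical} and put $S=S_R(m',k,\epsilon')$.  Both $S$
  and $\lambda_k$ are invariant under multiplication by unitaries.  By
  Fubini's theorem, every Borel set $\Gamma\subset M_k$ satisfies
  \begin{equation}\label{eqn:average}
    \lambda_k(\Gamma\cap S)=\int_S\PP(UY\in\Gamma)\,d\lambda_k(Y).
  \end{equation}
  For $\Gamma=\Gamma_R(ub;m,k,\epsilon)$ and large $k$ the integrand
  is at least $\frac12$, so $\lambda_k(\Gamma)\geq\frac12\lambda_k(S)$.
  Lemma~\ref{lemma:volume} gives $\chi(ub)\geq h$, and (a) gives
  equality.

  The distribution of $b^2/2$ is that of $(2^{-1/2}x)^2$.  Since
  $\log|s^2-t^2|=\log|s-t|+\log|s+t|$ and $x$ is symmetric, the double
  integral in \eqref{eqn:onevar} for $b^2/2$ is twice that for
  $2^{-1/2}x$.  Hence $h=2\chi^\sa(2^{-1/2}x)$.
\end{proof}

\begin{proof}[Proof of {\rm(c)} of Theorem~\ref{thrm:single}]
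  Suppose that $y$ and $ub$ have different $*$-distributions.  Choose
  $m$ and $\epsilon$ such that
  $|\tau(w(y))-\tau(w(ub))|\geq2\epsilon$ for some word $w$ of length
  at most $m$.  Take $c$ from Lemma~\ref{lemma:typical}.  For
  $R>\|b\|$ take the corresponding $m',\epsilon'$, and put
  $S=S_R(m',k,\epsilon')$.  The set
  $\Gamma=\Gamma_R(y;2m',k,\epsilon')$ lies in $S$ by
  \eqref{eqn:incl}, and it is disjoint from
  $\Gamma_R(ub;m,k,\epsilon)$.  So \eqref{eqn:average} gives
  \[
    \lambda_k(\Gamma)\leq e^{-ck^2}\lambda_k(S)
  \]
  for large $k$.  Since $c$ does not depend on $R$,
  Lemma~\ref{lemma:volume} yields $\chi(y)\leq h-c$, a contradiction.

  Hence $y\mapsto ub$ extends to a trace-preserving isomorphism
  $W^*(y)\to W^*(ub)$.  As $h>-\infty$, formula \eqref{eqn:onevar}
  shows that the distribution of $b$ has no atom at $0$, so $u$ is the
  polar part of $ub$.  The isomorphism therefore sends $(v,b)$ to
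  $(u,b)$.
\end{proof}

\section{Maximality for the entries of a matrix.}\label{sect:matrix}

Let $Z$ be as in Theorem~\ref{intro:two}.  We write $\tau$ also for
the normalized trace of $M\otimes M_d$, and define $h$ and $S_R$ from
$b=|Z|$.  Then $h=2\chi^\sa(2^{-1/2}X)$, so Theorem~\ref{intro:two}
takes the following form.

\begin{theorem}\label{thrm:matrix}
  Put $B=1\otimes M_d$ and $H=d^{-2}\chi^\omega(\{X_{ij}\})+\log d$.
  Then
  \begin{enumerate}
  \item $H\leq\chi^{d\omega}(Z)\leq h$;
  \item if $Z$ is $R$-diagonal and $*$-free from $B$, then $H=h$;
  \item if $H=h>-\infty$, then $Z$ is $R$-diagonal and $*$-free from
    $B$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Put $N=dk$, and regard $B$ also as a subalgebra of
  $M_N=M_k\otimes M_d$.  For an element $z$ of a tracial von Neumann
  algebra containing $B$ unitally, define
  $\Gamma^B_R(z;m,k,\epsilon)\subset M_N$ like
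  $\Gamma_R(z;m,N,\epsilon)$, but allow the matrix units of $B$ as
  additional letters in the words.

  The map sending $Y\in M_N$ to its $k\times k$ blocks $(Y_{ij})$
  carries $\lambda_N$ to $\lambda_k^{\otimes d^2}$, and
  $\max\|Y_{ij}\|\leq\|Y\|\leq d\max\|Y_{ij}\|$.  The joint
  $*$-moments of $Y$ and the matrix units are fixed linear
  combinations of the $*$-moments of the blocks.  The converse holds
  too, because $Y_{ij}\otimes e_{11}=e_{1i}Ye_{j1}$.  The same
  formulas relate $Z$ to the $X_{ij}$.  So each microstate set for
  $\{X_{ij}\}$ contains a set $\Gamma^B(Z)$, and conversely, after a
  change of $m,\epsilon$ independent of $k$ and a change of $R$ by a
  factor of at most $d$.  Since $\log N=\log k+\log d$, it follows that
  \[
    H=\sup_R\,\inf_{m,\epsilon}\,\lim_{k\to\omega}\Big[\frac1{N^2}\log
    \lambda_N\big(\Gamma_R^B(Z;m,k,\epsilon)\big)+\log N\Big].
  \]
  Now $\Gamma_R^B(Z;m,k,\epsilon)\subset\Gamma_R(Z;m,N,\epsilon)$, so
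  Theorem~\ref{thrm:single}(a) gives (a).

  Let $z_0=ub_0$, where $u$ is a Haar unitary, $b_0\geq0$ is
  distributed as $b$, and $u$, $b_0$, $B$ are $*$-free.  Then $Z$ is
  $R$-diagonal and $*$-free from $B$ exactly when $(Z,B)$ and
  $(z_0,B)$ have the same joint $*$-moments.  Let $U,V$ now have size
  $N$.  We claim that, with the quantifiers of
  Lemma~\ref{lemma:typical},
  \begin{equation}\label{eqn:typicalB}
    \PP\big(UYV\notin\Gamma_R^B(z_0;m,k,\epsilon)\big)\leq e^{-cN^2}
  \end{equation}
  for all $Y$ in $S=S_R(m',N,\epsilon')$.

  Write $Y=Y_0|Y|$ with $Y_0$ unitary.  Then $UYV=(UY_0V)V^*|Y|V$ has
  the law of $UV^*|Y|V$.  In the proof of Lemma~\ref{lemma:typical},
  adjoin $B$ freely to $s,t$, and allow a third family of factors: a
  basis of the trace-zero part of $B$ consisting of contractions.
  Adjacent factors of an alternating product must come from different
  families, and the constant terms are now the joint $*$-moments of
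  $(z_0,B)$.  Evaluate at $(s,t)=(U,V^*PV)$, so that $t^l-\tau(b^l)$
  becomes $V^*(P^l-\tau(b^l))V$.  A single factor from $B$ has trace
  zero.  In any other product, move a leading factor from $B$, if
  there is one, to the end.  Consecutive unitary letters are then
  mutually inverse only in the patterns
  \[
    V^*(P^l-\tau(b^l))V,\qquad VaV^*,\qquad UaU^*,\qquad U^*aU,
  \]
  where $a\in B$ and $\tr a=0$.  So Lemma~\ref{lemma:words} applies
  after the same rescaling, and gives \eqref{eqn:union} for the joint
  $*$-moments of $(UV^*PV,B)$ and $(z_0,B)$, with $N$ in place of $k$
  and $C$ depending only on $m,b,d$.  The passage from $P$ to $|Y|$ is
  unchanged.  This proves \eqref{eqn:typicalB}.

  Both $S$ and $\lambda_N$ are invariant under multiplication by
  unitaries on either side, so \eqref{eqn:average} holds in $M_N$ with
  $UYV$ in place of $UY$.  If $(Z,B)$ and $(z_0,B)$ have the same
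  joint $*$-moments, we get
  \[
    \lambda_N\big(\Gamma_R^B(Z;m,k,\epsilon)\big)\geq
    \tfrac12\lambda_N(S)
  \]
  for large $k$.  By Lemma~\ref{lemma:volume}, $H\geq h$, which proves
  (b).  Otherwise, choose $m,\epsilon$ such that a joint $*$-moment of
  length at most $m$ differs by at least $2\epsilon$.  Then
  $\Gamma_R^B(Z;2m',k,\epsilon')$ lies in $S$ and is disjoint from
  $\Gamma_R^B(z_0;m,k,\epsilon)$, so
  \[
    \lambda_N\big(\Gamma_R^B(Z;2m',k,\epsilon')\big)\leq
    e^{-cN^2}\lambda_N(S)
  \]
  for large $k$, with $c$ independent of $R$.  Hence $H\leq h-c$,
  which proves (c).
\end{proof}

\begin{remark}\label{rmq:sign}
  The sign of $d^2\log d$ can be checked on an example.  Let the
  $X_{ij}$ be $*$-free circular elements with
  $\tau(X_{ij}^*X_{ij})=2/d$.  Then $Z$ is circular and $*$-free from
  $B$, with $\tau(Z^*Z)=2$.  Its entropy is $\log(2\pi e)$, while that
  of the entries is $d^2\log(2\pi e/d)$.  We also note that in the
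  arXiv version of \cite{NSS} the ultrafilters $\omega$ and $d\omega$
  change places between Theorem~2 and its restatement as Theorem~3.1.
  We follow Theorem~2, since $k\times k$ microstates for the entries
  form a $dk\times dk$ microstate for $Z$.
\end{remark}

\end{document}
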